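\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\de}{\,\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\mean}[1]{\langle #1 \rangle}
\DeclareMathOperator{\DN}{DN}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Dirichlet-to-Neumann asymptotics on surfaces]{An elementary proof of
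the eigenvalue asymptotics for Dirichlet-to-Neumann operators on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lagac\'e and St-Amant expanded to all orders the Dirichlet-to-Neumann
eigenvalues of a Schr\"odinger operator on a compact surface. We give a short
proof of their theorem which uses neither pseudodifferential operators nor
uniformisation. One recursion near the boundary produces both the coefficients
and a family of quasimodes, and Parseval's identity matches the quasimodes with
the eigenvalues, index by index. We also obtain a short proof that the spectrum
determines the expansion attached to each boundary component.
\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The Dirichlet-to-Neumann map}\label{sec:dn}

Consider a compact Riemannian surface $(\Omega,g)$, not necessarily connected
or orientable, with non-empty smooth boundary $\Sigma$ and outward unit normal
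$\nu$. Fix $\tau\in C^\infty(\Omega;\R)$, and call $\CV$ the set of
$\lambda\in\R$ for which $\Delta_g+\lambda\tau$ with Dirichlet boundary
conditions is injective. If $\lambda\in\CV$, each $f\in C^\infty(\Sigma)$ has
a unique extension $\tilde f$ to $\Omega$ with
$(\Delta_g+\lambda\tau)\tilde f=0$, and the Dirichlet-to-Neumann map is
\[
  \DN_\lambda f=\del_\nu\tilde f .
\]
We take two standard facts for granted \cite{taylor}. First, $\DN_\lambda$
defines a self-adjoint operator in $L^2(\Sigma)$ with an orthonormal basis of
eigenfunctions, whose eigenvalues $\sigma_j=\sigma_j(\Omega;\tau;\lambda)$ can
be listed with multiplicity as
\[
  \sigma_0\le\sigma_1\le\dots\to\infty .
\]
Second, $H^2$ regularity for the Dirichlet problem and the trace theorem give
\begin{equation}\label{eq:elliptic}
  \norm{\del_\nu w}_{L^2(\Sigma)}\le
  C\norm{(\Delta_g+\lambda\tau)w}_{L^2(\Omega)}
  \qquad\text{if } w\in C^\infty(\Omega),\ w|_\Sigma=0 .
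\end{equation}

\subsection{Spectral asymptotics}

For $\lambda=0$ and a simply connected surface of perimeter $2\pi L$, both
$\sigma_{2j-1}$ and $\sigma_{2j}$ equal $j/L+O(j^{-\infty})$. This is due to
Rozenblum \cite{rozstek} and to Guillemin and Melrose, see \cite{edward}.
Lagac\'e and St-Amant found the corrections created by a potential.

\begin{thm}[{\cite[Theorem 1.2]{LS}}]\label{thm:sc}
Suppose that $\Omega$ is simply connected, that $\Sigma$ has length $2\pi L$
and that $\lambda\in\CV$. There are real numbers $s_n$ such that, for every
$N\ge0$, both $\sigma_{2j-1}$ and $\sigma_{2j}$ are equal to
\[
  \frac jL+\sum_{n=1}^N s_nj^{-n}+O(j^{-N-1}).
\]
Each $s_n$ is a polynomial in $\lambda$ of degree at most $(n+1)/2$ without
constant term, determined by the restrictions of $g$ and $\tau$ to any
neighbourhood of $\Sigma$. With $k_g$ the geodesic curvature of $\Sigma$,
\begin{equation}\label{eq:s12}
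  s_1=-\frac{\lambda}{4\pi}\int_\Sigma\tau\de s,\qquad
  s_2=\frac{\lambda L}{8\pi}\int_\Sigma(\del_\nu\tau+2k_g\tau)\de s .
\end{equation}
For $\tau=1$ these are $s_1=-\lambda L/2$ and
$s_2=\frac{\lambda L}{4\pi}\int_\Sigma k_g\de s$.
\end{thm}

On a general surface every boundary component contributes one such expansion.
This was shown for $\lambda=0$ by Girouard, Parnovski, Polterovich and Sher
\cite{GPPS}, and for general $\lambda$ it is the main theorem of \cite{LS}.
Given a finite family $\Xi$ of real sequences tending to $+\infty$, let
$S(\Xi)_0\le S(\Xi)_1\le\dots$ be the list of all their terms, with
repetitions.

\begin{thm}[{\cite[Theorem 1.3]{LS}}]\label{thm:mc}
Let $\Sigma_1,\dots,\Sigma_\ell$ be the components of $\Sigma$, of lengths
$2\pi L_1,\dots,2\pi L_\ell$, and let $\lambda\in\CV$.
\begin{enumerate}[label=(\Alph*)]
\item There are metrics $g_m$ and smooth real functions $\tau_m$ on the closed
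unit disk $\D$, $1\le m\le\ell$, with the following properties.
  \begin{enumerate}[label=(\alph*)]
  \item Some collar of the boundary of $(\D,g_m)$ is isometric to a collar of
  $\Sigma_m$.
  \item This isometry identifies $\tau_m$ with $\tau$.
  \item On $\Omega_\sharp=\bigsqcup_m(\D,g_m)$, with $\tau_\sharp$ equal to
  $\tau_m$ on the $m$th disk, $\DN_\lambda$ is defined and
  \[
    \sigma_j(\Omega;\tau;\lambda)
    =\sigma_j(\Omega_\sharp;\tau_\sharp;\lambda)+O(j^{-\infty}).
  \]
  \end{enumerate}
\item The estimate in (c) holds for every choice of $g_m$ and $\tau_m$
satisfying (a) and (b) for which $\DN_\lambda$ is defined on $\Omega_\sharp$.
\item There are real numbers $s_n^{(m)}$ such that, if $N\ge0$ and $\Xi^{(N)}$
consists of the $\ell$ sequences
\[
  \xi_0^{(m,N)}=0,\qquad
  \xi^{(m,N)}_{2j-1}=\xi^{(m,N)}_{2j}
  =\frac j{L_m}+\sum_{n=1}^Ns_n^{(m)}j^{-n}\quad(j\ge1),
\]
then
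\begin{equation}\label{eq:mc}
  \sigma_j=S(\Xi^{(N)})_j+O(j^{-N-1}).
\end{equation}
Each $s_n^{(m)}$ is a polynomial in $\lambda$ of degree at most $(n+1)/2$
without constant term, determined by the restrictions of $g$ and $\tau$ to any
neighbourhood of $\Sigma_m$. The first two are given by \eqref{eq:s12} with
$\Sigma_m$ and $L_m$ in place of $\Sigma$ and $L$.
\end{enumerate}
\end{thm}

\begin{rem}
These statements are slightly more precise than the originals. The degree
bound in \cite{LS} is $n$, and for non-constant $\tau$ the formulae
\eqref{eq:s12} appear there in conformal coordinates \cite[Theorem 4.2]{LS}.
The condition that $\DN_\lambda$ be defined on $\Omega_\sharp$ is implicit in
\cite{LS}; we check in (A) that it can be met.
\end{rem}

\subsection{Inverse spectral geometry}

Although \eqref{eq:mc} mixes the $\ell$ expansions, they can be separated
again. The lengths were recovered in \cite{GPPS} for $\lambda=0$, and all the
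coefficients in \cite{LS}. We reprove this application as well.

\begin{thm}[{\cite[Theorems 1.5 and 1.6]{LS}}]\label{thm:inv}
For $\lambda\in\CV$, the spectrum of $\DN_\lambda$ determines $\ell$ and, up to
relabelling the components, the sequences $(L_m,s_1^{(m)},s_2^{(m)},\dots)$.
Among problems with $\tau=1$ and $\lambda\ne0$, it determines $\lambda$ and
each $\int_{\Sigma_m}k_g\de s$. If moreover $\Omega$ is connected and
orientable, with genus $\gamma$ and Gaussian curvature $K_g$, it determines
$4\pi\gamma+\int_\Omega K_g\de A_g$.
\end{thm}

\subsection{Sketch of the proof of Theorem \ref{thm:mc}}

The argument of \cite{LS} computes the full symbol of $\DN_\lambda$ by
factorisation, passes to Euclidean disks by gluing and conformal mapping, and
diagonalises the symbol with a Fourier integral operator followed by a sequence
of pseudodifferential conjugations. A theorem of Rozenblum \cite{rozsim} then
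turns the symbol into eigenvalues. Ceki\'c and Siffert \cite{CS}, who also
allow a magnetic field, have since simplified the diagonalisation and the proof
of Rozenblum's theorem. Theirs is the simplest earlier proof that we know. It
rests on the full symbol of $\DN_\lambda$ and on a normal form for
pseudodifferential operators on the circle.

We work instead with the differential equation, in two steps. First, near
$\Sigma_m$ we solve it approximately by
\[
  u=\exp\bigl(\omega\psi+\omega^{-1}\phi_1+\dots+\omega^{-N}\phi_N\bigr),
  \qquad \omega=j/L_m .
\]
Each term of the exponent satisfies a Cauchy--Riemann equation, which need only
be solved in Taylor series at the boundary. One integration along $\Sigma_m$
makes the normal derivative of $\phi_n$ constant, and this constant is
$L_m^{-n}s_n^{(m)}$. Second, the boundary values of $u$ and $\bar u$ differ
from Fourier modes by $O(1/j)$, which is square summable. Computing the rank of
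a spectral projection in the Fourier basis then gives the exact number of
eigenvalues below any large level not too close to an approximate eigenvalue.
This proves (C) for all boundary components at once, and the comparison with
disks follows from it.

Both steps adapt known ideas. The first is the Riccati form of the WKB method,
familiar from Sturm--Liouville theory \cite{marchenko}; see \cite{HK} for WKB
constructions at a Robin boundary. For $\lambda=0$ on analytic surfaces,
quasimodes built from the complexified arc length, which is our
$e^{\omega\psi}$, are used by Polterovich, Sher and Toth \cite{PST}. The second
step is a variant of the Parseval argument of Birkhoff and Rota \cite{BR} for
Bari's theorem on systems quadratically close to an orthonormal basis. Levitin,
Parnovski, Polterovich and Sher \cite{LPPS} use quadratic closeness to prove
completeness of Steklov quasimodes on polygons. The version in Lemma
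\ref{lem:count} yields the index of each eigenvalue directly, with no need to
group eigenvalues into clusters.

\subsection{Plan of the paper}

Sections \ref{sec:quasi} and \ref{sec:count} carry out the two steps. Theorems
\ref{thm:sc} and \ref{thm:mc} are deduced in Section \ref{sec:asymp}, and
Theorem \ref{thm:inv} in Section \ref{sec:inv}.

\subsection{Asymptotic notation}

Constants, including those implied by $O(\cdot)$, may depend on $\Omega$, $g$,
$\tau$, $\lambda$ and the truncation order $N$. A quantity is $O(j^{-\infty})$
if it is $O(j^{-N})$ for each $N$. For smooth functions on a collar, $u\equiv v$
means that $u-v$ vanishes to infinite order on the boundary. This relation
survives differentiation and multiplication by smooth functions.

\section{Quasimodes near a boundary component}\label{sec:quasi}

Throughout this section we fix a component $\Sigma_m$ and write $L=L_m$. We
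define the coefficients $s_n=s_n^{(m)}$ and construct the quasimodes that go
with them.

\subsection{The Cauchy--Riemann equation in a collar}

Let $x\in\R/2\pi L\Z$ be arc length along $\Sigma_m$, and let $t\in[0,\eps]$ be
the distance to $\Sigma_m$, with $\eps<1$ small. In these Fermi coordinates,
\[
  g=h^2\de x^2+\mathrm dt^2,\qquad h=1-k_g(x)t+O(t^2),\qquad \del_\nu=-\del_t .
\]
We have $h\Delta_gu=(hu_t)_t+(h^{-1}u_x)_x$, and we use the complex bilinear
product $\nabla u\cdot\nabla v=u_tv_t+h^{-2}u_xv_x$. In terms of the operator
$Z=\del_t-ih^{-1}\del_x$ these read
\begin{equation}\label{eq:Z}
  h\Delta_gu=\del_t(hZu)+i\del_x(Zu),\qquad
  \nabla u\cdot\nabla v=u_t\,Zv+ih^{-1}v_x\,Zu .
\end{equation}
Write $\mean G=\frac1{2\pi L}\int_0^{2\pi L}G(x,0)\de x$ for the boundary
average of $G$.

\begin{lem}\label{lem:CR}
For every smooth function $G$ on the collar there is a smooth function $\phi$
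such that
\[
  Z\phi\equiv G,\qquad
  \phi(x,0)=i\int_0^x\bigl(G(y,0)-\mean G\bigr)\de y,\qquad
  \phi_t(x,0)=\mean G .
\]
The Taylor series of $\phi$ at $t=0$ is determined by those of $h$ and $G$, and
depends linearly on that of $G$.
\end{lem}

\begin{proof}
The prescribed value $a_0(x)$ of $\phi(x,0)$ is periodic, since the integrand
has mean zero. Substitute $\sum_r a_r(x)t^r$ for $\phi$ in
$\phi_t=G+ih^{-1}\phi_x$. The coefficient of $t^r$ expresses $(r+1)a_{r+1}$
linearly in terms of $a_0',\dots,a_r'$ and the $r$th Taylor coefficient of $G$.
This determines every $a_r$, and $a_1=G(x,0)+ia_0'=\mean G$. By Borel's lemma
\cite[Theorem 1.2.6]{hormander}, any power series in $t$ with smooth
coefficients is the Taylor series of a smooth function.
\end{proof}

Apply the lemma to $G=-1/h$ and add $ix$ to the solution. Since $Z(ix)=1/h$,
the result $\psi$ satisfies
\begin{equation}\label{eq:psi}
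  Z\psi\equiv0,\qquad \psi=ix-t+t^2b(x,t),
\end{equation}
with $b$ smooth and periodic. The derivatives of $\psi$ are single-valued, and
so is $e^{\omega\psi}$ when $\omega L\in\Z$. Decrease $\eps$ so that
$\operatorname{Re}\psi\le-t/2$ and $\psi_t\ne0$ on the collar. By
\eqref{eq:Z}, for every smooth $v$,
\begin{equation}\label{eq:eikonal}
  \Delta_g\psi\equiv0,\qquad \nabla\psi\cdot\nabla\psi\equiv0,\qquad
  \nabla\psi\cdot\nabla v\equiv\psi_t\,Zv .
\end{equation}

\subsection{Construction of the quasimodes}

Define $F_n$ and $\phi_n$ recursively for $n\ge1$ by setting
\begin{equation}\label{eq:rec}
  F_1=\lambda\tau,\qquad
  F_n=\Delta_g\phi_{n-1}+\sum_{p=1}^{n-2}\nabla\phi_p\cdot\nabla\phi_{n-1-p}
  \quad(n\ge2),
\end{equation}
and taking for $\phi_n$ a function given by Lemma \ref{lem:CR} with
$G=-F_n/(2\psi_t)$. Our coefficients are
\begin{equation}\label{eq:sn}
  s_n=s_n^{(m)}:=-\tfrac12L^n\mean{F_n}.
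\end{equation}
By \eqref{eq:eikonal}, and because $\psi_t=-1$ on $\Sigma_m$,
\begin{equation}\label{eq:transport}
  2\nabla\psi\cdot\nabla\phi_n+F_n\equiv0,\qquad
  \del_\nu\phi_n=L^{-n}s_n\quad\text{on }\Sigma_m .
\end{equation}
For $j\in\Z$, put
\[
  \mu_m^{(N)}(0)=0,\qquad
  \mu_m^{(N)}(j)=\frac{\abs j}{L}+\sum_{n=1}^Ns_n\abs j^{-n}\quad(j\ne0),
\]
and let $e_{m,j}$ equal $(2\pi L)^{-1/2}e^{ijx/L}$ on $\Sigma_m$ and zero on
the rest of $\Sigma$.

\begin{prop}\label{prop:quasi}
The numbers $s_n$ are real. For every $N\ge1$ there are functions
$f_{m,j}\in C^\infty(\Sigma)$, $j\in\Z$, such that in $L^2(\Sigma)$, as
$\abs j\to\infty$,
\begin{equation}\label{eq:quasi}
  \norm{f_{m,j}-e_{m,j}}=O(\abs j^{-1}),\qquad
  \norm{(\DN_\lambda-\mu_m^{(N)}(j))f_{m,j}}=O(\abs j^{-N}).
\end{equation}
\end{prop}

\begin{proof}
Let $j\ge1$, $\omega=j/L$ and $\Phi=\omega\psi+\sum_{n=1}^N\omega^{-n}\phi_n$.
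Collecting powers of $\omega$ gives, uniformly on the collar,
\begin{align*}
  e^{-\Phi}(\Delta_g+\lambda\tau)e^\Phi
  &=\Delta_g\Phi+\nabla\Phi\cdot\nabla\Phi+\lambda\tau\\
  &=\omega^2\nabla\psi\cdot\nabla\psi+\omega\Delta_g\psi\\
  &\qquad+\sum_{n=1}^N\omega^{1-n}(2\nabla\psi\cdot\nabla\phi_n+F_n)
  +O(\omega^{-N}).
\end{align*}
By \eqref{eq:eikonal} and \eqref{eq:transport} this is
$O(\omega^2t^{N+2}+\omega^{-N})$. Since $\abs{e^\Phi}\le Ce^{-\omega t/2}$, it
follows that $(\Delta_g+\lambda\tau)e^\Phi=O(\omega^{-N})$.

Fix a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ for
$t\le\eps/3$ and to $0$ for $t\ge2\eps/3$. Extend
$u=(2\pi L)^{-1/2}\chi(t)e^\Phi$ by zero to $\Omega$, and let
$f=f_{m,j}=u|_\Sigma$. The first estimate in \eqref{eq:quasi} holds because
$\Phi=i\omega x+O(\omega^{-1})$ on $\Sigma_m$. Terms containing a derivative of
$\chi$ are exponentially small, so $(\Delta_g+\lambda\tau)u=O(j^{-N})$ on
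$\Omega$. By \eqref{eq:psi} and \eqref{eq:transport}, we have
$\del_\nu u=\mu_m^{(N)}(j)f$ exactly, on all of $\Sigma$. Thus
\[
  (\DN_\lambda-\mu_m^{(N)}(j))f=\del_\nu(\tilde f-u),
\]
and the second estimate is \eqref{eq:elliptic} for $w=\tilde f-u$.

Take the inner product of the left-hand side with $f$. As $\DN_\lambda$ is
symmetric and $\norm f\to1$, the imaginary part gives
$\sum_{n=1}^N(\operatorname{Im}s_n)j^{-n}=O(j^{-N})$. Hence $s_n$ is real for
$n<N$, and so for all $n$, since \eqref{eq:sn} does not involve $N$. Finally,
$\DN_\lambda$ commutes with complex conjugation, so we may take
$f_{m,-j}=\overline{f_{m,j}}$, and $f_{m,0}=e_{m,0}$.
\end{proof}

\subsection{Properties of the coefficients}

The remaining assertions about $s_n$ can be read from the recursion.

\begin{lem}\label{lem:coef}
Each $s_n$ is a polynomial in $\lambda$ of degree at most $(n+1)/2$ without
constant term. It is determined by the Taylor series of $h$ and $\tau$ along
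$\Sigma_m$, and \eqref{eq:s12} holds with $\Sigma_m$ in place of $\Sigma$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:CR}, the Taylor series of $\psi$, $F_n$ and $\phi_n$ are
determined by those of $h$ and $\lambda\tau$. Moving the origin of $x$ adds
constants to the series of $\psi$ and $\phi_n$, and reversing the direction of
$x$ conjugates them; neither changes the real number $s_n$.

The function $\psi$ does not depend on $\lambda$. By induction, the Taylor
coefficients of $F_n$, and hence of $\phi_n$, are polynomials in $\lambda$ of
degree at most $(n+1)/2$ without constant term. Indeed, this is true of $F_1$,
and the products in \eqref{eq:rec} have degree at most
$(p+1)/2+(n-p)/2=(n+1)/2$.

Formula \eqref{eq:sn} gives $s_1=-\frac12\lambda L\mean\tau$. Next,
\eqref{eq:psi} gives $\psi_t\equiv ih^{-1}\psi_x=-h^{-1}+O(t^2)$, so
$hZ\phi_1=\frac12\lambda h^2\tau+O(t^2)$. Averaging the first identity in
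\eqref{eq:Z} over the boundary, we find
\[
  \mean{F_2}=\mean{\Delta_g\phi_1}=\tfrac12\lambda\mean{\del_t(h^2\tau)}
  =-\tfrac12\lambda\mean{\del_\nu\tau+2k_g\tau}.
\]
Therefore $s_2=\frac14\lambda L^2\mean{\del_\nu\tau+2k_g\tau}$, as claimed.
\end{proof}

\section{Counting eigenvalues from the quasimodes}\label{sec:count}

A quasimode shows that there is an eigenvalue nearby. We need to know which
eigenvalue it is, and that none is missed. Both follow from a lemma about
Hilbert spaces.

\begin{lem}\label{lem:count}
Let $A$ be a self-adjoint operator with an orthonormal basis of eigenvectors
and eigenvalues $\sigma_0\le\sigma_1\le\dots\to\infty$. Let $(e_\alpha)$ be any
orthonormal basis. For each $\alpha$ take $f_\alpha$ in the domain of $A$,
$\mu_\alpha\in\R$ and $\delta_\alpha>0$. Suppose that only finitely many
$\mu_\alpha$ lie below any given level, and that the numbers
\[
  r_\alpha=\norm{e_\alpha-f_\alpha}
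  +\delta_\alpha^{-1}\norm{(A-\mu_\alpha)f_\alpha}
\]
are square summable. Call $E\in\R$ admissible if
$\abs{E-\mu_\alpha}\ge\delta_\alpha$ for all $\alpha$. Then, for every
sufficiently large admissible $E$,
\[
  \#\{j:\sigma_j\le E\}=\#\{\alpha:\mu_\alpha\le E\}.
\]
\end{lem}

\begin{proof}
Let $P_E$ be the spectral projection of $A$ for $(-\infty,E]$. By Parseval's
identity its rank is $\sum_\alpha\norm{P_Ee_\alpha}^2$. The difference of the
two counts is therefore
\begin{equation}\label{eq:trace}
  \sum_{\mu_\alpha>E}\norm{P_Ee_\alpha}^2
  -\sum_{\mu_\alpha\le E}\norm{(I-P_E)e_\alpha}^2 .
\end{equation}
Let $E$ be admissible. Given $\alpha$, put $Q=P_E$ if $\mu_\alpha>E$, and
$Q=I-P_E$ otherwise. The eigenvalues of $A$ on the range of $Q$ are at distance
at least $\delta_\alpha$ from $\mu_\alpha$, so
$\delta_\alpha\norm{Qf_\alpha}\le\norm{(A-\mu_\alpha)f_\alpha}$ and
$\norm{Qe_\alpha}\le r_\alpha$. Thus the term of index $\alpha$ in
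\eqref{eq:trace} is at most $r_\alpha^2$ in absolute value. For fixed $\alpha$
it tends to zero as $E\to\infty$, because eventually $\mu_\alpha\le E$, and
$P_Ee_\alpha\to e_\alpha$. By dominated convergence, \eqref{eq:trace} tends to
zero as $E\to\infty$ through admissible values. Being an integer, it is
eventually zero.
\end{proof}

We return to $\DN_\lambda$. For $N\ge0$, form $\Xi^{(N)}$ with the coefficients
\eqref{eq:sn}. The counting functions of the spectrum and of $S(\Xi^{(N)})$ are
\begin{align*}
  \CN(E)&=\#\{j\ge0:\sigma_j\le E\},\\
  \CN_N(E)&=\#\{(m,j)\in\{1,\dots,\ell\}\times\Z:\mu_m^{(N)}(j)\le E\}.
\end{align*}
Let $B_N\subset\R$ be the set on which they differ.

\begin{prop}\label{prop:count}
The set $B_N\cap[E-1,E+1]$ has Lebesgue measure $O(E^{-N-1})$ as $E\to\infty$.
\end{prop}

\begin{proof}
The functions $e_\alpha$, $\alpha=(m,j)$, form an orthonormal basis of
$L^2(\Sigma)$. Take the quasimodes $f_\alpha$ of Proposition \ref{prop:quasi}
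at order $N+2$, and put
\[
  \mu_\alpha=\mu_m^{(N+2)}(j),\qquad \delta_\alpha=(1+\abs j)^{-N-1}.
\]
Then $r_\alpha=O(\abs j^{-1})$, so Lemma \ref{lem:count} applies. For a
suitable constant $C$, the closed interval $I_\alpha$ with centre
$\mu_m^{(N)}(j)$ and radius $C\delta_\alpha$ contains
$[\mu_\alpha-\delta_\alpha,\mu_\alpha+\delta_\alpha]$. A point outside all the
$I_\alpha$ is admissible, and it never separates $\mu_\alpha$ from
$\mu_m^{(N)}(j)$. If it is large, it therefore lies outside $B_N$. Finally,
$I_\alpha$ meets $[E-1,E+1]$ only if $\abs j=L_mE+O(1)$. This leaves a bounded
number of intervals, each of length $O(E^{-N-1})$.
\end{proof}

\section{Eigenvalue asymptotics}\label{sec:asymp}

It remains to pass from counting functions to individual eigenvalues.

\begin{proof}[Proof of Theorem \ref{thm:mc}]
We begin with (C). Let $E=S(\Xi^{(N)})_j$, which is comparable to $j$ for large
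$j$ because $\CN_N(y)=2y\sum_mL_m+O(1)$ as $y\to\infty$. At any point strictly
between $\sigma_j$ and $E$, one of $\CN$ and $\CN_N$ is at least $j+1$ and the
other is at most $j$. All such points lie in $B_N$, so Proposition
\ref{prop:count} gives
\[
  \min\{1,\abs{\sigma_j-E}\}=O(j^{-N-1}).
\]
This proves \eqref{eq:mc}. The rest of (C) is Lemma \ref{lem:coef}.

Under the hypotheses of (B), the surfaces $\Omega$ and $\Omega_\sharp$ have the
same $L_m$ and $s_n^{(m)}$. Applying \eqref{eq:mc} to both, for every $N$,
proves (B).

For (A), identify the collar of $\Sigma_m$ with the annulus
$\{1-\eps\le r\le1\}\subset\D$ by $(x,t)=(L_m\theta,1-r)$. With $\chi$ as above,
$g_0$ the Euclidean metric and $0<\eta<1$, put
\[
  g_m=\chi(t)g+(1-\chi(t))g_0,\qquad \tau_m=\chi(t/\eta)\tau,
\]
extended by $g_0$ and $0$ to the rest of $\D$. Then (a) and (b) hold on the
collar $t<\eta\eps/3$. If $w$ is smooth and vanishes on $\del\D$, then
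$\abs{w(x,t)}^2\le t\int_0^\eps\abs{w_t(x,y)}^2\de y$ on the annulus, and hence
\[
  \int_\D\abs{\lambda\tau_m}\abs w^2\de A_{g_m}
  \le C\eta^2\int_\D\abs{\nabla w}_{g_m}^2\de A_{g_m},
\]
with $C$ independent of $\eta$ and $w$. Choose $\eta$ with $C\eta^2<1$. By
Green's formula, $(\Delta_{g_m}+\lambda\tau_m)w=0$ then forces $w=0$. Thus
$\DN_\lambda$ is defined on $\Omega_\sharp$, and (c) follows from (B).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sc}]
Here $\ell=1$. The sequence $\xi^{(1,N)}$ tends to infinity and is eventually
non-decreasing, so $S(\Xi^{(N)})_j=\xi_j^{(1,N)}$ for large $j$. Now apply (C).
\end{proof}

\section{Geometric spectral invariants}\label{sec:inv}

We finish by separating the contributions of the boundary components. The way
we isolate one progression, by simultaneous approximation followed by a shift
of one step, comes from the proof of \cite[Proposition 6.3]{LS}. Since
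counting functions can be subtracted, we need it only once, and no induction is
required.

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Attach to $\Sigma_m$ the formal series $j/L_m+\sum_{n\ge1}s_n^{(m)}j^{-n}$. For
such a series $\rho$, write $a_\rho>0$ for its leading coefficient, and define
its truncation $\rho^{(N)}\colon\Z\to\R$ in the same way as $\mu_m^{(N)}$.
Given two problems with the same spectrum, let $d(\rho)$ be the number of
components with series $\rho$ in the first, minus that number in the second. We
must show that the finite set $\CM=\{\rho:d(\rho)\ne0\}$ is empty.

Suppose otherwise. Choose $\mu\in\CM$ with $a_\mu$ minimal, and $N\ge1$ so
large that distinct elements of $\CM$ have distinct truncations. The difference
of the functions $\CN_N$ of the two problems is
\[
  D(E)=\sum_{\rho\in\CM}d(\rho)\,\#\{k\in\Z:\rho^{(N)}(k)\le E\}.
\]
The two problems share $\CN$, so by Proposition \ref{prop:count} the function
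$D$ vanishes on $[E-1,E+1]$ outside a set of measure $O(E^{-N-1})$.

By Dirichlet's simultaneous approximation theorem, there are integers
$q\to\infty$ along which $\dist(qa_\mu,a_\rho\Z)\to0$ for all $\rho\in\CM$. Put
$j=q+1$ and $E_j=\mu^{(N)}(j)$. We claim that there is $c\in(0,1)$ such that,
for all large $j$ of this form,
\[
  \abs{E_j-\rho^{(N)}(k)}\ge cj^{-N}
  \qquad\text{if }\rho\in\CM,\ k\ge0,\ (\rho,k)\ne(\mu,j).
\]
Only $k$ comparable to $j$ matter, and for these
$E_j-\rho^{(N)}(k)=ja_\mu-ka_\rho+O(1/j)$. If $a_\rho>a_\mu$, this is bounded
away from zero, because
\[
  \dist(ja_\mu,a_\rho\Z)\to\dist(a_\mu,a_\rho\Z)>0.
\]
It is also bounded away from zero if $a_\rho=a_\mu$ and $k\ne j$. In the
remaining case, $\mu^{(N)}(j)-\rho^{(N)}(j)$ is a non-zero polynomial in $1/j$
of degree at most $N$. This proves the claim.

It follows that $D$ is constant on each of the intervals $(E_j-cj^{-N},E_j)$
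and $(E_j,E_j+cj^{-N})$, with values differing by $2d(\mu)\ne0$. So $D$ is
non-zero on a subinterval of $[E_j-1,E_j+1]$ of length $cj^{-N}$. This
contradicts the bound $O(j^{-N-1})$, and $\CM$ is empty.

When $\tau=1$ and $\lambda\ne0$, formula \eqref{eq:s12} gives
\[
  \lambda=-\frac{2s_1^{(m)}}{L_m},\qquad
  \int_{\Sigma_m}k_g\de s=\frac{4\pi s_2^{(m)}}{\lambda L_m}.
\]
The last assertion follows from the Gauss--Bonnet formula
\[
  4\pi\gamma+\int_\Omega K_g\de A_g
  =2\pi(2-\ell)-\sum_{m=1}^\ell\int_{\Sigma_m}k_g\de s. \qedhere
\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{BR}
Garrett Birkhoff and Gian-Carlo Rota.
\newblock On the completeness of Sturm--Liouville expansions.
\newblock {\em American Mathematical Monthly}, 67:835--841, 1960.

\bibitem{CS}
Mihajlo Ceki\'c and Anna Siffert.
\newblock Magnetic Steklov problem on surfaces.
\newblock arXiv:2410.08591.

\bibitem{edward}
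Julian Edward.
\newblock An inverse spectral result for the Neumann operator on planar
  domains.
\newblock {\em Journal of Functional Analysis}, 111(2):312--322, 1993.

\bibitem{GPPS}
Alexandre Girouard, Leonid Parnovski, Iosif Polterovich, and David~A. Sher.
\newblock The Steklov spectrum of surfaces: asymptotics and invariants.
\newblock {\em Mathematical Proceedings of the Cambridge Philosophical
  Society}, 157:379--389, 2014.

\bibitem{HK}
Bernard Helffer and Ayman Kachmar.
\newblock Eigenvalues for the Robin Laplacian in domains with variable
  curvature.
\newblock {\em Transactions of the American Mathematical Society},
  369:3253--3287, 2017. arXiv:1411.2700.

\bibitem{hormander}
Lars H\"ormander.
\newblock {\em The analysis of linear partial differential operators I}.
\newblock Springer, second edition, 1990.

\bibitem{LS}
Jean Lagac\'e and Simon St-Amant.
\newblock Spectral invariants of Dirichlet-to-Neumann operators on surfaces.
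\newblock {\em Journal of Spectral Theory}, 11:1627--1667, 2021.
  arXiv:2003.02143.

\bibitem{LPPS}
Michael Levitin, Leonid Parnovski, Iosif Polterovich, and David~A. Sher.
\newblock Sloshing, Steklov and corners: asymptotics of Steklov eigenvalues
  for curvilinear polygons.
\newblock {\em Proceedings of the London Mathematical Society}, 125:359--487,
  2022. arXiv:1908.06455.

\bibitem{marchenko}
Vladimir~A. Marchenko.
\newblock {\em Sturm--Liouville operators and applications}.
\newblock Birkh\"auser, 1986.

\bibitem{PST}
Iosif Polterovich, David~A. Sher, and John~A. Toth.
\newblock Nodal length of Steklov eigenfunctions on real-analytic Riemannian
  surfaces.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik},
  754:17--47, 2019. arXiv:1506.07600.

\bibitem{rozsim}
Grigori~V. Rozenblum.
\newblock Almost-similarity of operators and spectral asymptotics of
  pseudodifferential operators on a circle.
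\newblock {\em Transactions of the Moscow Mathematical Society}, 2:59--84,
  1979.

\bibitem{rozstek}
Grigori~V. Rozenblum.
\newblock On the asymptotics of the eigenvalues of certain two-dimensional
  spectral problems.
\newblock {\em Selecta Mathematica Sovietica}, 5:233--244, 1986.

\bibitem{taylor}
Michael~E. Taylor.
\newblock {\em Partial differential equations I, II}.
\newblock Springer, second edition, 2011. Chapters 5 and 7.

\end{thebibliography}

\end{document}
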